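\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\pr}{\mathbf{P}}
\newcommand{\ex}{\mathbf{E}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\ph}{\varphi}
\newcommand{\Dn}{(-\tfrac{d}{dt})^n}

\begin{document}

\title[Hitting times of points via Stieltjes functions]{Hitting times of points for symmetric L\'evy processes via Stieltjes functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the two-sided estimates and asymptotic formulae, due to Juszczyszyn and Kwa\'snicki, for all time derivatives of the distribution function of the hitting time of a point by a symmetric L\'evy process. The only assumption is weak lower scaling of the L\'evy--Khintchine exponent, with index greater than one; in particular, the jumps need not be completely monotone. The Laplace transform of the tail is a product of two Stieltjes functions, and it is inverted by partial fractions.
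\end{abstract}

\maketitle

\section{Introduction and statement of the results}
\label{sec:intro}

Consider a symmetric L\'evy process $X$ on the real line, started at $0$. We have $\ex e^{i \xi X_t} = e^{-t \Psi(\xi)}$, with the L\'evy--Khintchine exponent
\begin{equation}\label{eq:lk}
 \Psi(\xi) = a \xi^2 + \int_{\R \setminus \{0\}} (1 - \cos(\xi z)) \, \nu(dz) ,
\end{equation}
where $a \ge 0$ and $\nu$ is the L\'evy measure. This note is concerned with the \emph{hitting time} $\tau_x = \inf \{t \ge 0 : X_t = x\}$ of a point $x \ne 0$, and with the size of $\pr(\tau_x > t)$ and its derivatives in $t$.

Sharp estimates of all these derivatives were found by Juszczyszyn and Kwa\'snicki~\cite{jk}. They assume that $\nu$ has a completely monotone density on $(0, \infty)$, so that $\Psi$ is smooth and $\Psi' > 0$ on $(0, \infty)$, and that
\begin{equation}\label{eq:jk}
 \frac{\xi \Psi''(\xi)}{\Psi'(\xi)} \ge \alpha - 1 \qquad (\xi > 0)
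\end{equation}
for some $\alpha \in (1, 2]$. Their proof starts from the generalised eigenfunction expansion of~\cite{k12}, and it requires a detailed study of the phase shift and the remainder term of the eigenfunctions.

Grzywny and Ryznar~\cite{gr} later estimated the tail $\pr(\tau_x > t)$ directly from its Laplace transform, assuming only condition~\eqref{eq:wlsc} below; see~\cite{glm} for non-symmetric processes. As they point out, their method does not reach the density of $\tau_x$ or the higher derivatives. (They announce estimates of the density for unimodal processes under both lower and upper scaling.) For derivatives of arbitrary order we know of no proof other than the one in~\cite{jk}. We show here that the Laplace transform does give all the derivatives, by a short argument.

Our standing assumption is that $\Psi > 0$ on $(0, \infty)$ and that the \emph{weak lower scaling condition}
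\begin{equation}\label{eq:wlsc}
 \Psi(s \xi) \ge \theta s^\alpha \Psi(\xi) \qquad (s \ge 1, \; \xi > 0)
\end{equation}
holds with some $\alpha \in (1, 2]$ and $\theta \in (0, 1]$. For $q > 0$ we write $\Psi^{-1}(q)$ for the smallest positive solution of $\Psi(\xi) = q$.

The processes studied in~\cite{jk} satisfy~\eqref{eq:wlsc} with $\theta = 1$. Indeed, \eqref{eq:jk} says that $\xi^{1 - \alpha} \Psi'(\xi)$ is non-decreasing. Thus $s \Psi'(s \xi) \ge s^\alpha \Psi'(\xi)$ for $s \ge 1$, and it remains to integrate in $\xi$. The case $\theta = 1$ of the next three statements therefore contains Theorem~1.1, Corollary~1.2 and Theorem~1.3 of~\cite{jk}, with the same dependence of the constants on the parameters.

\begin{theorem}\label{th:est}
Let $X$ be a symmetric L\'evy process satisfying~\eqref{eq:wlsc}, and let $n \ge 0$ be an integer. The function $\pr(\tau_x > t)$ is smooth in $t > 0$, and
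\begin{equation}\label{eq:est}
 \frac{C_1}{t^{n+1} |x| \Psi(1/|x|) \Psi^{-1}(1/t)} \le \Dn \pr(\tau_x > t) \le \frac{C_2}{t^{n+1} |x| \Psi(1/|x|) \Psi^{-1}(1/t)}
\end{equation}
whenever $t > 0$, $x \ne 0$ and $t \Psi(1/|x|) \ge C_3$. The positive constants $C_1$, $C_2$, $C_3$ depend only on $\alpha$, $\theta$ and $n$.
\end{theorem}

For $n = 0$ the restriction on $t$ and $x$ can be removed. In the present generality this is a result of~\cite{gr}.

\begin{corollary}\label{cor:tail}
Under~\eqref{eq:wlsc}, for all $t > 0$ and $x \ne 0$,
\[
 \frac{\tilde{C}_1}{1 + t |x| \Psi(1/|x|) \Psi^{-1}(1/t)} \le \pr(\tau_x > t) \le \frac{\tilde{C}_2}{1 + t |x| \Psi(1/|x|) \Psi^{-1}(1/t)} \, ,
\]
with positive constants $\tilde{C}_1$, $\tilde{C}_2$ depending only on $\alpha$ and $\theta$.
\end{corollary}

To state the asymptotic formulae, we need the $q$-potential density and the compensated potential kernel,
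\begin{equation}\label{eq:uv}
 u_q(x) = \frac{1}{\pi} \int_0^\infty \frac{\cos(\xi x)}{q + \Psi(\xi)} \, d\xi , \qquad
 v(x) = \frac{1}{\pi} \int_0^\infty \frac{1 - \cos(\xi x)}{\Psi(\xi)} \, d\xi .
\end{equation}
As recalled in Section~\ref{sec:pre}, there is a unique non-negative measure $m$ on $[0, \infty)$ such that
\begin{equation}\label{eq:m}
 \frac{1}{q u_q(0)} = \int \frac{m(d\lambda)}{q + \lambda} \qquad (q > 0) .
\end{equation}
We set
\[
 N_n(t) = \int \lambda^n e^{-t \lambda} \, m(d\lambda) .
\]

\begin{theorem}\label{th:asymp}
Assume~\eqref{eq:wlsc}, and fix an integer $n \ge 0$.
\begin{enumerate}[label={\rm (\alph*)}]
\item If $\Psi$ varies regularly at infinity with index $\gamma \in (1, 2]$, then for every $t > 0$,
\[
 \lim_{x \to 0} |x| \Psi(\tfrac{1}{|x|}) \Dn \pr(\tau_x > t) = \frac{N_n(t)}{2 \Gamma(\gamma) |\cos \frac{\gamma \pi}{2}|} \in (0, \infty) .
\]
\item If $\Psi$ varies regularly at zero with index $\delta \in (1, 2]$, then for every $x \ne 0$,
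\[
 \lim_{t \to \infty} t^{n+1} \Psi^{-1}(\tfrac{1}{t}) \Dn \pr(\tau_x > t) = \frac{\delta \Gamma(n + 1 - \frac{1}{\delta}) (\sin \frac{\pi}{\delta})^2}{\pi} \, v(x) \in (0, \infty) .
\]
\end{enumerate}
\end{theorem}

\begin{example}
Suppose that $a > 0$ and that $X_1$ has finite variance. Then $a \xi^2 \le \Psi(\xi) \le b \xi^2$ for some $b$, and~\eqref{eq:wlsc} holds with $\alpha = 2$ and $\theta = a / b$. Hence $\Dn \pr(\tau_x > t)$ is comparable with $|x| t^{-n - 1/2}$ when $t / x^2$ is large. This covers $\Psi(\xi) = \frac{1}{2} \xi^2 + c \xi^2 / (1 + \xi^2)$ for every $c \ge 0$. For $c \ge 2$ this exponent violates~\eqref{eq:jk}, and that case was left open in~\cite[Example~1.7]{jk}.
\end{example}

All of the above results come from one approximation, in which the variables $x$ and $t$ separate.

\begin{theorem}\label{th:unif}
Assume~\eqref{eq:wlsc}. For every integer $n \ge 0$ there is a constant $C_4$, depending only on $\alpha$, $\theta$ and $n$, such that
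\[
 \left| \frac{\Dn \pr(\tau_x > t)}{v(x) N_n(t)} - 1 \right| \le \frac{C_4}{\sqrt{t \Psi(1/|x|)}} \qquad (t > 0, \; x \ne 0) .
\]
\end{theorem}

The idea of the proof is as follows. The Laplace transform of $\pr(\tau_x > t)$ is the product of $1 / (q u_q(0))$ and $u_q(0) - u_q(x)$. Both factors are positive mixtures of functions $1 / (q + \lambda)$, so the product can be inverted by partial fractions. This gives $v(x) N_0(t)$ plus the integral of a difference quotient, which is easy to bound after any number of differentiations (Proposition~\ref{prop:key}). The sign of the derivatives and the lower bound in~\eqref{eq:est} then come from the positivity of $m$ (Lemma~\ref{lem:n}).

Several ingredients are known. The formula for the Laplace transform is also the starting point of~\cite{gr}, where one finds estimates of $v(x)$ and $u_q(0)$, and the asymptotics of $u_q(0)$, equivalent to those used below. The function $N_0(t)$ is the mass which It\^o's excursion measure gives to excursions longer than $t$, and its complete monotonicity was proved by Yano~\cite{y}; we make no use of this interpretation. For stable processes, the relation $\pr(\tau_x > t) \sim v(x) N_0(t)$ appears in~\cite{yyy}. The arguments in Section~\ref{sec:n} are Stieltjes-transform versions of the usual proofs of the Tauberian theorems of de~Haan--Stadtm\"uller and of Karamata (see~\cite[Sections~2.10 and~1.7]{bgt}). The step that we have not seen elsewhere is Proposition~\ref{prop:key}.

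Section~\ref{sec:pre} states the two textbook facts that we quote, and contains two elementary estimates. Section~\ref{sec:n} deals with $N_n(t)$. The Laplace transform is inverted and the theorems are proved in Section~\ref{sec:taux}.

\section{Preliminaries}
\label{sec:pre}

From now on~\eqref{eq:wlsc} is in force and, by symmetry, $x > 0$. The letters $c$, $c_1$, $c_2$ stand for positive constants that depend at most on $\alpha$, $\theta$ and $n$; the value of $c$ may change from place to place. We write $f \asymp g$ if $c^{-1} g \le f \le c g$.

The first quoted fact is~\cite[Corollary~II.18 and Theorem~II.19]{b}: if $X$ is symmetric and $1 / (1 + \Psi)$ is integrable, then $\ex e^{-q \tau_x} = u_q(x) / u_q(0)$ for $q > 0$. The integrability follows from~\eqref{eq:wlsc}, so
\begin{equation}\label{eq:laplace}
 \int_0^\infty e^{-q t} \, \pr(\tau_x > t) \, dt = \frac{u_q(0) - u_q(x)}{q u_q(0)} \, .
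\end{equation}

The second concerns \emph{Stieltjes functions}, that is, finite functions on $(0, \infty)$ of the form $f(q) = b + \int (q + \lambda)^{-1} \sigma(d\lambda)$, where $b \ge 0$ and $\sigma$ is a non-negative measure on $[0, \infty)$. This representation is unique, and if $f$ is a non-zero Stieltjes function, then so is $1 / (q f(q))$; see~\cite[Chapter~2, Theorems~6.2 and~7.3]{ssv}. By~\eqref{eq:uv}, $f(q) = u_q(0)$ is a Stieltjes function. Moreover, $q u_q(0) \to \infty$ as $q \to \infty$ by monotone convergence, so $1 / (q u_q(0))$ has no constant term. This gives~\eqref{eq:m}.

Scaling enters the proofs only through the following bounds for the rescaled exponent
\[
 \Psi_r(s) = \frac{\Psi(r s)}{\Psi(r)} \, .
\]

\begin{lemma}\label{lem:scaling}
With $A = 4 / \theta$, for all $r, s > 0$,
\[
 A^{-1} \min(s^\alpha, s^2) \le \Psi_r(s) \le A \max(s^\alpha, s^2) .
\]
\end{lemma}

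\begin{proof}
Let $s \ge 1$ and $k = \lceil s \rceil \le 2 s$. Since $1 - \cos(k y) \le k^2 (1 - \cos y)$, formula~\eqref{eq:lk} gives $\Psi(k r) \le k^2 \Psi(r)$. Applying~\eqref{eq:wlsc} twice, we get
\[
 \theta s^\alpha \Psi(r) \le \Psi(r s) \le \theta^{-1} \Psi(k r) \le A s^2 \Psi(r) .
\]
For $s < 1$, use $\Psi_r(s) = 1 / \Psi_{r s}(1 / s)$.
\end{proof}

The error term will involve the function
\[
 w(t, x) = \frac{1}{\pi} \int_0^\infty \frac{1 - \cos(\xi x)}{\Psi(\xi) (1 + t \Psi(\xi))} \, d\xi .
\]

\begin{lemma}\label{lem:v}
For all $t, x > 0$,
\[
 v(x) \asymp \frac{1}{x \Psi(1/x)} \, , \qquad w(t, x) \le \frac{c \, v(x)}{\sqrt{t \Psi(1/x)}} \, .
\]
\end{lemma}

\begin{proof}
The substitution $s = \xi x$ gives
\begin{equation}\label{eq:v}
 x \Psi(1/x) \, v(x) = \frac{1}{\pi} \int_0^\infty \frac{1 - \cos s}{\Psi_{1/x}(s)} \, ds .
\end{equation}
By Lemma~\ref{lem:scaling}, the integrand lies between $A^{-1} (1 - \cos s) / \max(s^\alpha, s^2)$ and $2 A \min(1, s^{-\alpha})$. This proves the first claim. Let $T = t \Psi(1/x)$. For $w$, the same substitution produces the extra factor $1 / (1 + T \Psi_{1/x}(s))$, and therefore
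\[
 x \Psi(1/x) \, w(t, x) \le \frac{2 A}{\pi} \left( \int_0^1 \frac{ds}{1 + T s^2 / A} + \int_1^\infty \frac{s^{-\alpha} \, ds}{1 + T / A} \right) \le \frac{c}{\sqrt{T}} \, . \qedhere
\]
\end{proof}

\section{Estimates of $N_n(t)$}
\label{sec:n}

For $t > 0$ put $r = \Psi^{-1}(1/t)$, and let $m_t$ be the image of the measure $t r \, m(d\lambda)$ under the map $\lambda \mapsto t \lambda$. Then
\begin{equation}\label{eq:nt}
 t^{n+1} r N_n(t) = \int z^n e^{-z} \, m_t(dz) .
\end{equation}
By~\eqref{eq:m} with $q = k / t = k \Psi(r)$ and the substitution $\xi = r s$ in~\eqref{eq:uv}, the Stieltjes transform of $m_t$ is
\begin{equation}\label{eq:phi}
 \ph_t(k) = \int \frac{m_t(dz)}{k + z} = \frac{t r}{k u_{k/t}(0)} = \left( \frac{1}{\pi} \int_0^\infty \frac{k \, ds}{k + \Psi_r(s)} \right)^{-1} \qquad (k > 0) .
\end{equation}

\begin{lemma}\label{lem:n}
For all $t > 0$,
\[
 \frac{1}{u_{1/t}(0)} \asymp \frac{1}{t \Psi^{-1}(1/t)} \, , \qquad N_n(t) \asymp \frac{1}{t^{n+1} \Psi^{-1}(1/t)} \, .
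\]
\end{lemma}

\begin{proof}
We insert the bounds of Lemma~\ref{lem:scaling} into the last integral in~\eqref{eq:phi}. The lower bound for $\Psi_r$ shows that for $k = 1$ this integral is at most $c$. The upper bound shows that the integrand is at least $1 / (1 + A)$ when $s \le \min(k^{1/2}, k^{1/\alpha})$. Thus
\[
 \ph_t(1) \ge c_1 , \qquad \ph_t(k) \le c_2 \max(k^{-1/2}, k^{-1/\alpha}) .
\]
In particular $\ph_t(1) \asymp 1$, which is the first claim. Since $z^n e^{-z} \le c / (1 + z)$, the upper bound for $N_n(t)$ follows from~\eqref{eq:nt}.

For the lower bound, let $K \ge 1$. We have $1 / (1 + z) \le 2 / (K + z)$ if $z > K$, and $1 / (1 + z) \le 2 / (1 + K z)$ if $z < 1 / K$. Hence
\begin{equation}\label{eq:tight}
 \int_{[0, 1/K) \cup (K, \infty)} \frac{m_t(dz)}{1 + z} \le 2 \ph_t(K) + \frac{2}{K} \, \ph_t(1/K) \le 2 c_2 \bigl( K^{-1/2} + K^{1/\alpha - 1} \bigr) .
\end{equation}
Because $\alpha > 1$, we can choose $K = K(\alpha, \theta)$ so that the right-hand side is at most $c_1 / 2$. As $\ph_t(1) \ge c_1$, it follows that $m_t([1/K, K]) \ge c_1 / 2$. So the integral in~\eqref{eq:nt} is at least $K^{-n} e^{-K} c_1 / 2$.
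\end{proof}

The next lemma is needed only for Theorem~\ref{th:asymp}(b).

\begin{lemma}\label{lem:nlim}
If $\Psi$ varies regularly at zero with index $\delta \in (1, 2]$, then
\[
 \lim_{t \to \infty} t^{n+1} \Psi^{-1}(\tfrac{1}{t}) N_n(t) = \tfrac{\delta}{\pi} (\sin \tfrac{\pi}{\delta})^2 \, \Gamma(n + 1 - \tfrac{1}{\delta}) .
\]
\end{lemma}

\begin{proof}
As $t \to \infty$ we have $r \to 0$, and so $\Psi_r(s) \to s^\delta$. By Lemma~\ref{lem:scaling}, dominated convergence applies in~\eqref{eq:phi}, and
\[
 \lim_{t \to \infty} \ph_t(k) = \delta \sin(\tfrac{\pi}{\delta}) \, k^{-1/\delta} = \int \frac{m_\infty(dz)}{k + z} \, , \qquad \text{where } m_\infty(dz) = \tfrac{\delta}{\pi} (\sin \tfrac{\pi}{\delta})^2 z^{-1/\delta} \, dz .
\]
The measures $m_t(dz) / (1 + z)$ on $[0, \infty)$ have mass at most $c_2$, and they are tight by~\eqref{eq:tight}. Integrating the bounded continuous functions $(1 + z) / (k + z)$ and using uniqueness of the Stieltjes representation, we see that their only weak limit point as $t \to \infty$ is $m_\infty(dz) / (1 + z)$. Since $(1 + z) z^n e^{-z}$ is also bounded and continuous, the right-hand side of~\eqref{eq:nt} converges to $\int z^n e^{-z} m_\infty(dz)$.
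\end{proof}

\section{Estimates of hitting times}
\label{sec:taux}

We now invert~\eqref{eq:laplace}. Scaling plays no role in this step, beyond ensuring that $u_q(0)$ and $v(x)$ are finite.

\begin{proposition}\label{prop:key}
The function $\pr(\tau_x > t)$ is smooth in $t > 0$, and
\[
 \bigl| \Dn \pr(\tau_x > t) - v(x) N_n(t) \bigr| \le \frac{B_n \, w(t, x)}{t^n \, u_{1/t}(0)}
\]
for all $n \ge 0$ and $t, x > 0$, where $B_n$ depends only on $n$.
\end{proposition}

\begin{proof}
Let $\kappa$ be the image of the measure $(1 - \cos(\xi x)) (\pi \Psi(\xi))^{-1} d\xi$ on $(0, \infty)$ under the map $\Psi$. Then
\[
 v(x) = \int \kappa(d\mu) , \qquad w(t, x) = \int \frac{\kappa(d\mu)}{1 + t \mu} \, , \qquad u_q(0) - u_q(x) = \int \frac{\mu \, \kappa(d\mu)}{q + \mu} \, .
\]
By~\eqref{eq:laplace} and~\eqref{eq:m},
\[
 \int_0^\infty e^{-q t} \, \pr(\tau_x > t) \, dt = \iint \frac{\mu}{(q + \lambda)(q + \mu)} \, m(d\lambda) \kappa(d\mu) .
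\]
The integrand on the right is the Laplace transform of the non-negative function
\[
 E(t, \lambda, \mu) = \mu \, \frac{e^{-t \lambda} - e^{-t \mu}}{\mu - \lambda} = e^{-t \lambda} + \frac{\lambda e^{-t \lambda} - \mu e^{-t \mu}}{\mu - \lambda} \, ;
\]
here and below, difference quotients are extended to $\lambda = \mu$ by continuity. Tonelli's theorem and uniqueness of the Laplace transform give
\begin{equation}\label{eq:rep}
 \pr(\tau_x > t) = \iint E(t, \lambda, \mu) \, m(d\lambda) \kappa(d\mu)
\end{equation}
for almost all $t > 0$.

Put $g(z) = z^{n+1} e^{-z}$ and $B_n = \sup_{z \ge 0} (1 + z)^2 |g'(z)| < \infty$. For $0 \le y \le z$,
\[
 |g(y) - g(z)| \le \int_y^z \frac{B_n \, ds}{(1 + s)^2} = \frac{B_n (z - y)}{(1 + y)(1 + z)} \, .
\]
Consequently,
\begin{equation}\label{eq:kernel}
 \bigl| (-\tfrac{\partial}{\partial t})^n E(t, \lambda, \mu) - \lambda^n e^{-t \lambda} \bigr| = \frac{1}{t^n} \left| \frac{g(t \lambda) - g(t \mu)}{t \mu - t \lambda} \right| \le \frac{B_n}{t^n (1 + t \lambda)(1 + t \mu)} \, .
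\end{equation}
In particular, locally uniformly in $t > 0$, each $t$-derivative of $E$ is bounded by a multiple of $1 / (1 + \lambda)$, which is integrable with respect to $m(d\lambda) \kappa(d\mu)$. Hence the right-hand side of~\eqref{eq:rep} is smooth and can be differentiated under the integral sign. The left-hand side is right-continuous, so~\eqref{eq:rep} holds for every $t > 0$. To finish, integrate~\eqref{eq:kernel} with respect to $m(d\lambda) \kappa(d\mu)$, and note that $\int (1 + t \lambda)^{-1} m(d\lambda) = 1 / u_{1/t}(0)$ by~\eqref{eq:m}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{th:unif} and~\ref{th:est}]
By Lemma~\ref{lem:n}, $1 / (t^n u_{1/t}(0)) \le c N_n(t)$. Thus Proposition~\ref{prop:key} and Lemma~\ref{lem:v} yield
\[
 \bigl| \Dn \pr(\tau_x > t) - v(x) N_n(t) \bigr| \le \frac{C_4 \, v(x) N_n(t)}{\sqrt{t \Psi(1/x)}} \, ,
\]
which is Theorem~\ref{th:unif}. Take $C_3 = 4 C_4^2$. If $t \Psi(1/x) \ge C_3$, then $\Dn \pr(\tau_x > t)$ lies between $\frac{1}{2} v(x) N_n(t)$ and $\frac{3}{2} v(x) N_n(t)$. By the same two lemmas,
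\[
 v(x) N_n(t) \asymp \frac{1}{t^{n+1} x \Psi(1/x) \Psi^{-1}(1/t)} \, ,
\]
and~\eqref{eq:est} follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tail}]
Let $C_1$, $C_2$, $C_3$ be the constants for $n = 0$. Write $T = t \Psi(1/x)$, $\rho = x \Psi^{-1}(1/t)$ and $Q = \rho T$. We need to compare $\pr(\tau_x > t)$ with $1 / (1 + Q)$. If $T \ge C_3$, then
\[
 \frac{C_1}{1 + Q} \le \pr(\tau_x > t) \le \min \Bigl( 1, \frac{C_2}{Q} \Bigr) \le \frac{1 + C_2}{1 + Q} \, .
\]
If $T \le C_3$, then $Q \le M = \max(A, C_3)$. This is clear for $\rho \le 1$, while for $\rho > 1$ we have $Q = \rho / \Psi_{1/x}(\rho) \le A \rho^{1 - \alpha} \le A$ by Lemma~\ref{lem:scaling}. The bound $Q \le M$ holds in particular at time $t_0 = C_3 / \Psi(1/x) \ge t$, where~\eqref{eq:est} is available. Therefore
\[
 \frac{C_1}{M} \le \pr(\tau_x > t_0) \le \pr(\tau_x > t) \le 1 \le \frac{1 + M}{1 + Q} \, . \qedhere
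\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:asymp}]
In both parts $t \Psi(1/x) \to \infty$, so by Theorem~\ref{th:unif} we may replace $\Dn \pr(\tau_x > t)$ with $v(x) N_n(t)$. Both factors are positive and finite by Lemmas~\ref{lem:v} and~\ref{lem:n}. Part~(b) is now Lemma~\ref{lem:nlim}. In part~(a), $\Psi_{1/x}(s) \to s^\gamma$ as $x \to 0^+$, and dominated convergence in~\eqref{eq:v} gives
\[
 \lim_{x \to 0^+} x \Psi(1/x) \, v(x) = \frac{1}{\pi} \int_0^\infty \frac{1 - \cos s}{s^\gamma} \, ds = \frac{1}{2 \Gamma(\gamma) |\cos \frac{\gamma \pi}{2}|} \, . \qedhere
\]
\end{proof}

\begin{remark}
All the constants above can be computed by following the proofs. We have not optimised them, and we do not claim the particular numerical values recorded in~\cite{jk}.
\end{remark}

\end{document}
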